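\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,anysize,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dyck}{\mathrm{Dyck}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Quot}{\mathrm{Quot}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Affine pavings beyond generic curves}
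\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Compactified Jacobians, affine Springer fibers, affine pavings, Dyck paths}

\begin{abstract}
We construct affine pavings of the compactified Jacobians of the plane curve singularities $(t^{nd},t^{md}+\lambda t^{md+s}+\ldots)$ with $d\le 3$ or $s\le 2$, and express their Poincar\'e polynomials through tuples of non-coprime Dyck paths. This proves purity and the Cherednik--Danilenko formula for the Betti numbers of these varieties. For $s\le 2$ we also pave the moduli spaces of modules of every rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about cell decompositions of the compactified Jacobian $\overline{JC}$ of a reduced and irreducible complex plane curve singularity $C$. Such a singularity has a primitive parametrization
\begin{equation}
\label{eq: curve}
x=t^{nd},\quad y=t^{md}(1+\theta),\qquad \GCD(m,n)=1,\quad \theta\in t\C[[t]].
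\end{equation}
We denote the order of $\theta$ by $s$, so that $y=t^{md}+\lambda t^{md+s}+\ldots$ with $\lambda\neq 0$ (and $s=\infty$ if $\theta=0$).

The variety $\overline{JC}$ is a connected component of an elliptic affine Springer fiber for $\GL_{nd}$. Its point count over finite fields is known for all $C$ by the work of Kivinen and Tsai \cite{KT}, and Oblomkov \cite{O2} recently computed its class in the Grothendieck ring of varieties. To extract Betti numbers from these formulas, as in the conjecture of Cherednik and Danilenko \cite{CD}, one needs the cohomology to be pure. The usual way to prove this is to find a paving by affine spaces.

For $d=1$ such pavings go back to Lusztig--Smelt \cite{LS}, Goresky--Kottwitz--MacPherson \cite{GKM} and Piontkowski \cite{Piont}, who also treated several families with $d=2$. Gorsky, Mazin and Oblomkov \cite{GMO} paved $\overline{JC}$ for all \emph{generic} curves, that is, for $s=1$, and Deng and Su \cite{DS} did the same for the Hilbert schemes of these curves. The cells in \cite{Piont,GMO} are obtained by fixing the set of orders of the elements of a module. This recipe fails soon after: for the curve $(t^6,t^9+t^{13})$, where $d=3$, Cherednik and Philipp \cite{CP1} found such strata which are not affine spaces.

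Our main theorem uses a different decomposition. Put $u=t^d$ and let $C'$ be the curve parametrized by $(u,\theta)$. It is the strict transform of $C$ under the toric modification of the plane with weights $(n,m)$, and it is smooth if $C$ is generic. The \emph{Jordan type} of an $\cO_{C'}$-lattice $\Lambda$ is the Jordan type of the nilpotent operator $\theta$ on $\Lambda/u\Lambda$.

\begin{theorem}
\label{thm: main}
Let $C$ be given by \eqref{eq: curve} with arbitrary coprime $m,n$, and suppose that
\begin{equation}
\label{eq: range}
d\le 3,\qquad\text{or}\qquad s\le 2,\qquad\text{or}\qquad (d,s)\in\{(4,3),(5,3)\}.
\end{equation}

a) The variety $\overline{JC'}$ has an affine paving such that the Jordan type is constant on each cell $S$. Denote this type by $\mu(S)=(\mu_1,\ldots,\mu_\ell)$.

b) The compactified Jacobian $\overline{JC}$ has an affine paving. Its cells are labeled by the tuples $(S,D_1,\ldots,D_\ell)$, where $D_i$ is a Dyck path in the $(n\mu_i)\times(m\mu_i)$ rectangle.

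c) With the explicit polynomials $F_\mu$ of Definition \ref{def: F}, one has
$$
P_{\overline{JC}}(q):=\sum_i q^i\dim H^{2i}(\overline{JC})=\sum_S q^{\dim S}F_{\mu(S)}(q).
$$
\end{theorem}

For $s=1$ there is a single cell $S$, and we recover the main theorem of \cite{GMO}. The theorem applies to $(t^6,t^9+t^{13})$. It also applies to infinitely many topological types with three Puiseux pairs, starting with $(t^8,t^{12}+t^{14}+t^{15})$. The sum over $S$ is written out for $s=2$ and for $d=3$ in Proposition \ref{prop: formulas}.

\begin{corollary}
\label{cor: pure}
Under the assumption \eqref{eq: range}, the cohomology $H^*(\overline{JC},\Z)$ is torsion free, pure, and zero in odd degrees. The Betti numbers depend only on the topological type of $C$ and are those conjectured in \cite{CD}.
\end{corollary}

Theorem \ref{thm: main} rests on the following result, which needs no assumption on $C$.

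\begin{theorem}
\label{thm: fibers}
Let $C$ be any curve \eqref{eq: curve}, and let $\Lambda\subset\C((t))^r$ be an $\cO_{C'}$-lattice of any rank $r$ and Jordan type $\mu$. For every $a$, the variety of $\cO_C$-submodules of colength $a$ in $\Lambda$ which generate $\Lambda$ over $\cO_{C'}$ has an affine paving. The sum of $q^{\dim}$ over all cells and all $a$ equals $F_\mu(q)$.
\end{theorem}

Next, we turn to modules of higher rank. Let $\Quot_r^c(C)$ be the variety of $\cO_C$-submodules of colength $c$ in $\C[[t]]^r$. Let $J_r^c(C)$ be its open subset of \emph{standard} modules \cite{CP2}, which generate $\C[[t]]^r$ over $\C[[t]]$. Huang, Jiang and Oblomkov \cite{HJO} decomposed $\Quot_r^c(C)$ into affine cells for the curves $x^m=y^n$.

\begin{theorem}
\label{thm: rank}
If $C'$ has multiplicity at most two, in particular if $s\le 2$, then $J_r^c(C)$ and $\Quot_r^c(C)$ have affine pavings for all $r$ and $c$. For a generic curve, the cells of $\bigsqcup_c J^c_r(C)$ are labeled by $r$-tuples of $(nd,md)$ Dyck paths, and their dimensions are recorded by $F_{(d,\ldots,d)}(q)$.
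\end{theorem}

The method also works for chains of lattices.

\begin{theorem}
\label{thm: flags}
Assume \eqref{eq: range}, and regard $y$ as an element of $\mathfrak{gl}_{nd}(\C((x)))$. In each connected component of each partial affine flag variety of $\GL_{nd}$, the affine Springer fiber of $y$ has an affine paving. In particular, all elliptic affine Springer fibers for $\GL_6$ and $\GL_9$ are paved by affine spaces.
\end{theorem}

For generic curves the proof shows that the flagged Jacobians of \cite{CP1} are paved as well, which answers a question raised in \cite{GMO}; see Remark \ref{rem: CP}.

\subsection{Outline of the proof}

We study the saturation map $L\mapsto \Lambda=\cO_{C'}L$. A version of it appears in the work of Tsai \cite{Tsai}, and it is central to the papers of Oblomkov \cite{O1,O2}, which are the closest to ours. It was conjectured in \cite{O1} that the point count of a fiber depends only on the Jordan type of $\Lambda$.

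The $u$-adic filtration on $\Lambda$ turns $L$ into a graded module $M$, whose piece $M_0$ generates $W=\Lambda/u\Lambda$ under $\theta$. It is proved in \cite[Proposition 5.8, Theorem 5.10]{O2} that the fibers of $L\mapsto M$ are affine spaces. The argument uses a trace pairing, as in \cite{GKM}, and we repeat it in the form that we need. The graded modules with \emph{fixed} $M_0$ are also paved in \cite{O2}. The variation of $M_0$, however, is handled there by subtraction in the Grothendieck ring, which does not control cohomology.

The new step is a paving of the whole variety of graded modules. In Lemma \ref{lem: splitting} we attach to $M_0$ a canonical complement to the smallest Jordan block of $W$, generated by its intersection with $M_0$. This complement moves with $M_0$. It presents $M$ as an extension of two smaller graded modules of the same kind, and the obstructions to such extensions vanish. This is done in Section \ref{sec: graded}. Theorems \ref{thm: main} and \ref{thm: fibers} are proved in Section \ref{sec: jacobians}, and Theorems \ref{thm: rank} and \ref{thm: flags} in Section \ref{sec: rank flags}.

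\subsection{The remaining curves}

We do not decide whether $\overline{JC}$ is paved when \eqref{eq: range} fails. Parts (b) and (c) of Theorem \ref{thm: main} follow from part (a) for every curve (Proposition \ref{prop: reduction}). One should not expect (a) in general, since counts of lattices with a given Jordan type can have negative coefficients \cite{O1}. Some restriction is probably needed in (b) too, even for two Puiseux pairs: Su \cite{Su} found odd Khovanov--Rozansky homology for the link of $(t^{32},t^{56}+t^{115})$, where $(d,s)=(8,59)$.

\section{Background}
\label{sec: background}

\subsection{Pavings}

All varieties are reduced. By a \emph{stratification} we mean a finite partition $X=X_1\sqcup\ldots\sqcup X_k$ such that all unions $X_1\cup\ldots\cup X_i$ are closed. It is an \emph{affine paving} if the nonempty $X_i$ are affine spaces. The level sets of finitely many semicontinuous integer-valued functions form a stratification. Preimages and products of stratifications are stratifications, and so is the result of stratifying every stratum.

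By the Quillen--Suslin theorem, vector bundles on an affine space are trivial. Surjections of such bundles split, so we have the following.

\begin{lemma}
\label{lem: affine}
Let $\partial:E\to E'$ be a surjection of vector bundles on an affine space $B$, and let $\sigma$ be a section of $E'$. Then $\{e\in E:\partial e=\sigma\}$ is an affine space of dimension $\dim B+\rk E-\rk E'$.
\end{lemma}

\subsection{Lattices and saturation}
\label{sec: lattices}

We write
$$
\cO=\C[[t]],\qquad R=\cO_C=\C[[x,y]],\qquad R'=\cO_{C'}=\C[[u,\theta]].
$$
Since $x=u^n$ and $y=u^m(1+\theta)$, we have $R\subset R'\subset\cO$. We do not assume $n<m$, and the case $n=m=1$ is allowed.

An \emph{$R$-lattice} of rank $r$ is an $R$-submodule of $\C((t))^r$ lying between $t^K\cO^r$ and $t^{-K}\cO^r$ for some $K$, and similarly for $R'$. We view families of lattices inside the Grassmannians of $t^{-K}\cO^r/t^K\cO^r$. The \emph{index} of $L$ is $\dim(t^{-K}\cO^r/L)-rK$. As in \cite{GMO}, $\overline{JC}$ is the projective variety of rank one $R$-lattices with the same index as $R$. Multiplication by a power of $t$ identifies it with the variety of rank one $R$-lattices of any other fixed index. For $C'$ these identifications preserve Jordan types.

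In a family of $R$-lattices, $R'L/t^K\cO^r$ is the image of a map of vector bundles. Hence the level sets of
$$
a(L)=\dim R'L/L
$$
form a stratification, and $L\mapsto R'L$ is a morphism on each of them.

\subsection{Invariant subsets}

A cofinite subset $\Delta\subset\Z_{\ge 0}$ which is invariant under adding $nN$ and $mN$ can be written as $\Delta=\bigcup_{p=0}^{N-1}(N\Theta_p+p)$, where the $\Theta_p\subset\Z_{\ge 0}$ are nonempty and $(n,m)$-invariant. We identify $\Delta$ with the tuple $(\Theta_0,\ldots,\Theta_{N-1})$. Following \cite[Section 4]{GMO}, call $\Delta$ \emph{admissible} if
$$
0\in\Theta_0\qquad\text{and}\qquad \Theta_{p+1}\not\subset\Theta_p+n+m\quad\text{for}\quad 0\le p\le N-2,
$$
and denote the set of such $\Delta$ by $\Adm(N)$. Let $\dim\Delta$ be the number of pairs of integers $i<j$ with $i\in\Delta$, $i-nN\notin\Delta$, $j\notin\Delta$ and $j+mN\in\Delta$.

\begin{theorem}[\cite{GMO,GMV}]
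\label{thm: dyck}
There is a bijection $\mathcal D:\Adm(N)\to\Dyck(nN,mN)$ such that $\dim\Delta=\delta_N-\dinv(\mathcal D(\Delta))$. Here $\delta_N$ counts the boxes of the rectangle lying weakly below its diagonal.
\end{theorem}

\begin{definition}
\label{def: F}
Let $\mu=(\mu_1\le\ldots\le\mu_\ell)$ be a partition of $N$, written in increasing order, and let $\Sigma(\mu)=\{0,\mu_1,\mu_1+\mu_2,\ldots,N-\mu_\ell\}$. We set
$$
\Adm(\mu)=\{\Delta\in\Adm(N):\Sigma(\mu)\subset\Delta\},\qquad
\varepsilon_\mu(\Delta)=\sum_{c\in\Sigma(\mu)}\big|\{0,\ldots,c-1\}\setminus\Delta\big|,
$$
$$
F_\mu(q)=\sum_{\Delta\in\Adm(\mu)}q^{\dim\Delta+\varepsilon_\mu(\Delta)}.
$$
\end{definition}

For $0<c<N$, the condition $c\in\Delta$ means $0\in\Theta_c$, which implies $\Theta_c\not\subset\Theta_{c-1}+n+m$. Concatenation of tuples therefore gives bijections
\begin{equation}
\label{eq: concat}
\Adm(\mu)\simeq\prod_i\Adm(\mu_i)\simeq\prod_i\Dyck(n\mu_i,m\mu_i).
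\end{equation}

For nondecreasing functions $w,w':\Z\to\Z$ which vanish for $k<0$ and are eventually constant, put
$$
h_j(w,w')=\sum_k\big(w(k)-w(k-n)\big)\big(w'(k+j+m)-w'(k+j)\big).
$$
This is additive in $w$ and in $w'$. We identify $\Theta_p$ with its indicator function and write $w_\Delta=\sum_p\Theta_p$. Sorting the pairs $i<j$ by their quotients and remainders modulo $N$, we get
\begin{equation}
\label{eq: dim}
\dim\Delta=\dim_0\Delta+\sum_{j>0}h_j(w_\Delta,w_\Delta),\qquad\text{where}\quad
\dim_0\Delta=\sum_{p<p'}h_0(\Theta_p,\Theta_{p'}).
\end{equation}

\section{Graded modules}
\label{sec: graded}

In this section $W$ is a finite-dimensional vector space with a nilpotent operator $\theta$. The operators $x=u^n$ and $y=u^m(1+\theta)$ act on the graded space $\bW=W[u,u^{-1}]$.

A \emph{graded module} in $\bW$ is a subspace $M=\bigoplus_k M_ku^k$, stable under $x$ and $y$, with $M_k=0$ for $k<0$ and $M_k=W$ for $k\gg 0$. Its \emph{Hilbert function} is $w(k)=\dim M_k$. It is free over $\C[x]$, with $w(k)-w(k-n)$ generators in degree $k$. We call a subspace $U\subset W$ \emph{generating} if $U+\theta W=W$, and we call $M$ generating if $M_0$ is. The generating graded modules with Hilbert function $w$ form a locally closed subvariety $Y_w(W)$ of a product of Grassmannians. Our goal is to pave it.

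\subsection{Extensions and obstructions}

Let $M\subset\bW$ and $M'\subset\bW'$ be graded modules with Hilbert functions $w$ and $w'$. Let $E^j(M,M')$ be the space of $\C[x]$-linear maps $M\to\bW'/M'$ of degree $j$, and define
$$
\partial_j:E^j(M,M')\to E^{j+m}(M,M'),\qquad \partial_j\phi=y\phi-\phi y.
$$
For fixed $w,w'$, the spaces $E^j$ form a vector bundle of rank $\sum_k(w(k)-w(k-n))(\dim W'-w'(k+j))$. In particular, $E^j=0$ for $j\gg 0$, and
\begin{equation}
\label{eq: index}
\rk E^j-\rk E^{j+m}=h_j(w,w').
\end{equation}

\begin{lemma}
\label{lem: duality}
The cokernel of $\partial_j$ is dual to the space of $\C[\theta]$-linear maps $\psi:W'\to W$ such that $\psi(M'_k)\subset M_{k-j-m-n}$ for all $k$. If $M'$ is generating and $j\ge 0$, then $\partial_j$ is surjective.
\end{lemma}

\begin{proof}
Let $\phi\in E^i(M,M')$, and let $\Psi:M'\to M$ be $\C[x]$-linear of degree $-i-n$. Lift $\phi$ to a $\C[x^{\pm1}]$-linear map $\bW\to\bW'$, and let $\langle\Psi,\phi\rangle$ be the coefficient of $x^{-1}$ in $\tr_{\C[x^{\pm 1}]}(\Psi\phi)$. In homogeneous bases of $M$ and $M'$, the map $\Psi$ is a matrix over $\C[x]$ and $\phi$ is a matrix over $\C[x^{\pm1}]/\C[x]$. So the pairing is well defined and perfect.

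We have $\langle\Psi,y\phi-\phi y\rangle=\langle\Psi y-y\Psi,\phi\rangle$. Hence the cokernel of $\partial_j$ is dual to the space of maps $\Psi:M'\to M$ of degree $-j-m-n$ which commute with $x$ and $y$. Extend such a map to $\bW'\to\bW$. It commutes with $y^nx^{-m}=(1+\theta)^n$, and therefore with $\theta$, which is a power series in the nilpotent operator $(1+\theta)^n-1$. It then commutes with $u^m$ and $u^n$, hence with $u$. Thus $\Psi=u^{-j-m-n}\psi$ with $\psi$ as in the statement, and conversely each such $\psi$ gives a map $\Psi$.

For $j\ge 0$ we get $\psi(M'_0)=0$. If $M'_0$ generates $W'$, this forces $\psi=0$.
\end{proof}

Now let $W'\subset W$ be a $\theta$-stable subspace and $W''=W/W'$. Choose a splitting $W=W'\oplus W''$ of vector spaces, and let $\beta:W''\to W'$ be the off-diagonal block of $\theta$. A graded module $M\subset\bW$ gives graded modules $M'=M\cap\bW'$ and $M''=M/M'\subset\bW''$.

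\begin{lemma}
\label{lem: extension}
The graded modules $M$ with given $M'$ and $M''$ correspond to the solutions $\phi\in E^0(M'',M')$ of the equation $\partial_0\phi=-u^m\beta$. When $M'$ and $M''$ vary with fixed Hilbert functions, this correspondence is an isomorphism of varieties.
\end{lemma}

\begin{proof}
The graded $\C[x]$-submodules with given $M'$ and $M''$ are the graphs
$$
M=\{(v',v''):\ v''\in M'',\ v'+M'=\phi(v'')\},\qquad \phi\in E^0(M'',M').
$$
The passage between a linear map and its graph is regular in both directions. Since $y(v',v'')=(yv'+u^m\beta v'',yv'')$, the graph is $y$-stable exactly when $y\phi+u^m\beta=\phi y$.
\end{proof}

\subsection{One Jordan block}

For a subspace $U\subset\C[\theta]/\theta^N$, let $\Ord U$ be the set of orders in $\theta$ of its nonzero elements. If $W=\C[\theta]/\theta^N$, then a graded module $M$ defines nonempty $(n,m)$-invariant sets $\Theta_p=\{k:p\in\Ord M_k\}$. Let $Y_\Delta$ be the variety of graded modules with given $\Delta=(\Theta_0,\ldots,\Theta_{N-1})$. Such modules have Hilbert function $w_\Delta$, and they are generating if and only if $0\in\Theta_0$. Fixing $\Delta$ amounts to fixing the numbers $\dim(M_k\cap\theta^pW)$, so the $Y_\Delta$ stratify $Y_w(W)$.

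The next statement is a graded analogue of the description of the strata in \cite[Section 3]{GMO}.

\begin{proposition}
\label{prop: block}
Suppose that $0\in\Theta_0$. If $\Delta$ is admissible, then $Y_\Delta$ is an affine space of dimension $\dim_0\Delta$. Otherwise $Y_\Delta$ is empty.
\end{proposition}

\begin{proof}
For $N=1$ the variety is a point. For $N>1$ take $W'=\theta^{N-1}W$, with the monomial splitting. Then $M\in Y_\Delta$ means that $M'$ is the module given by $\Theta_{N-1}$ and that $M''\in Y_{\Delta''}$, where $\Delta''=(\Theta_0,\ldots,\Theta_{N-2})$. By induction we may assume that $\Delta''$ is admissible and that $Y_{\Delta''}$ is an affine space of dimension $\dim_0\Delta''$.

The space $\Hom_{\C[\theta]}(W',W'')$ is spanned by $\psi:\theta^{N-1}\mapsto\theta^{N-2}$. This map satisfies $\psi(M'_k)\subset M''_{k-m-n}$ for all $k$ exactly when $\Theta_{N-1}\subset\Theta_{N-2}+n+m$.

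If $\Delta$ is admissible, then $\partial_0$ is surjective by Lemma \ref{lem: duality}. By Lemmas \ref{lem: affine} and \ref{lem: extension} and by \eqref{eq: index}, $Y_\Delta$ is an affine space of dimension $\dim_0\Delta''+h_0(w_{\Delta''},\Theta_{N-1})=\dim_0\Delta$.

If $\Delta$ is not admissible, then $u^{-m-n}\psi$ annihilates the image of $\partial_0$. On the other hand, $\langle u^{-m-n}\psi,u^m\beta\rangle=n\tr_{\C}(\psi\beta)=n$. So the equation of Lemma \ref{lem: extension} has no solutions.
\end{proof}

\subsection{A canonical splitting}

Suppose now that $W$ has Jordan type $\mu=(\mu_1\le\ldots\le\mu_\ell)$ with $\ell\ge 2$, and put $b=\mu_1$. Fix a decomposition of $\C[\theta]$-modules $W=W'\oplus W''$ with $W''=\C[\theta]/\theta^b$, and fix generators $e_2,\ldots,e_\ell$ of the Jordan blocks of $W'$. These blocks have size at least $b$. Hence a map $f\in\Hom_{\C[\theta]}(W',W'')$ is given by \emph{arbitrary} values
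$$
f(e_i)=\sum_{p=0}^{b-1}f_{i,p}\theta^p .
$$
Define $\pi_f:W\to W''$ by $\pi_f(w',w'')=w''-f(w')$. Its kernel $\Gamma_f$ is the graph of $f$. For $P\subset\{0,\ldots,b-1\}$, let $H_P$ be the space of those $f$ for which $f_{i,p}=0$ for all $i$ and all $p\in P$. Then
\begin{equation}
\label{eq: HP}
\dim H_P=(\ell-1)(b-|P|).
\end{equation}

The following lemma is the key step of the paper.

\begin{lemma}
\label{lem: splitting}
For every generating subspace $U\subset W$ there is a unique $f=f(U)$ such that

(a) $U\cap\Gamma_f$ generates the $\C[\theta]$-module $\Gamma_f$, and

(b) $f\in H_P$, where $P=P(U):=\Ord\pi_f(U)$.

\noindent The level sets of $P(U)$ stratify the variety of generating subspaces of a given dimension, and $f(U)$ is regular on each stratum.
\end{lemma}

\begin{proof}
The projection $\rho:W\to W'/\theta W'$ is surjective on $U$. Put $U_0=U\cap\ker\rho$, and choose $v_i\in U$ with $\rho(v_i)=\rho(e_i)$. Then $U$ is spanned by $U_0$ and the $v_i$. Since $\rho$ identifies $\Gamma_f/\theta\Gamma_f$ with $W'/\theta W'$, condition (a) says that $\Gamma_f$ meets each of the cosets $v_i+U_0$. In that case $\pi_f(U)=\pi_f(U_0)$. So (a) and (b) together are equivalent to
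$$
\text{(a$'$)}\quad \pi_f(v_i)\in\pi_f(U_0)\ \text{ for all } i,\qquad\quad
\text{(b$'$)}\quad f_{i,p}=0\ \text{ for all } i\text{ and all } p\in\Ord\pi_f(U_0).
$$

These conditions are triangular. Since $U_0\subset\theta W'\oplus W''$, the map $\pi_f|_{U_0}$ modulo $\theta^{p+1}$ involves only the coefficients $f_{*,p'}$ with $p'<p$. Since $v_i-e_i\in\theta W'\oplus W''$, the same is true for $\pi_f(v_i)+f_{i,p}\theta^p$ modulo $\theta^{p+1}$.

We show by induction on $p$ that there are unique $f_{*,p'}$, $p'<p$, which satisfy (a$'$) modulo $\theta^p$ and satisfy (b$'$) in the orders less than $p$. There is nothing to prove for $p=0$. Suppose that it holds for some $p<b$. Then the image $A$ of $\pi_f(U_0)$ in $W''/\theta^{p+1}W''$ is already determined, and $\pi_f(v_i)$ lies in $A+\C\theta^p$ modulo $\theta^{p+1}$. There are two cases.

1) If $\theta^p\in A$, then $p\in\Ord\pi_f(U_0)$. Condition (a$'$) modulo $\theta^{p+1}$ holds automatically, and (b$'$) prescribes $f_{i,p}=0$.

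2) If $\theta^p\notin A$, then (b$'$) imposes nothing in order $p$. For each $i$, exactly one value of $f_{i,p}$ puts $\pi_f(v_i)$ in $A$.

This proves existence and uniqueness. Now let $U$ vary. The spaces $U_0$ form a vector bundle, and locally the $v_i$ can be chosen to be regular. Assume inductively that the level sets of $P\cap[0,p)$ form a stratification, and that the $f_{*,p'}$ with $p'<p$ are regular on them. On one such set, $A$ is the image of a map of vector bundles, and $\dim A=|P\cap[0,p]|$. Hence case 1) is open and case 2) is closed. In case 1) we have $f_{i,p}=0$. In case 2) both $A$ and $A\oplus\C\theta^p$ are vector bundles, and $f_{i,p}$ is the $\theta^p$-component of the regular section $\pi_f(v_i)+f_{i,p}\theta^p$ of the latter. This completes the induction.
\end{proof}

\subsection{Paving the graded modules}

\begin{theorem}
\label{thm: graded}
Let $W$ have Jordan type $\mu$. Then $Y_w(W)$ has an affine paving with one cell of dimension $\dim_0\Delta+\varepsilon_\mu(\Delta)$ for each $\Delta\in\Adm(\mu)$ such that $w_\Delta=w$.
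\end{theorem}

\begin{proof}
We use induction on $\ell$. The case $\ell=1$ is Proposition \ref{prop: block}. For $\ell\ge 2$, Lemma \ref{lem: splitting} stratifies $Y_w(W)$ by the sets $Y^P=\{M:P(M_0)=P\}$. Only sets $P$ containing $0$ occur, because $\pi_f(M_0)$ generates $W''$.

Let $Z^P\subset Y^P$ be the closed subvariety where $f(M_0)=0$. If $M'$ and $M''$ are generating, then so is $M$. By the uniqueness in Lemma \ref{lem: splitting}, $Z^P$ therefore consists of all graded modules $M$ with Hilbert function $w$ such that $M'$ is generating and $\Ord M''_0=P$.

The map $\tau_f(w',w'')=(w',w''+f(w'))$ is an automorphism of the $\C[\theta]$-module $W$, so it acts on $Y_w(W)$. It satisfies $\tau_f(W')=\Gamma_f$ and $\pi_f\tau_f=\pi_0$. Using uniqueness again, we obtain an isomorphism
$$
H_P\times Z^P\to Y^P,\qquad (f,M)\mapsto\tau_fM.
$$
Its inverse is $M\mapsto(f(M_0),\tau_{f(M_0)}^{-1}M)$, which is regular by Lemma \ref{lem: splitting}.

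Stratify $Z^P$ by the Hilbert functions $w'$ of $M'$ and $w''=w-w'$ of $M''$. Each stratum maps to $Y_{w''}(W'')\times Y_{w'}(W')$. By induction this product is paved, with cells labeled by $\Delta''\in\Adm(b)$ and $\Delta'\in\Adm(\mu')$, where $\mu'=(\mu_2,\ldots,\mu_\ell)$. The preimage of a cell is empty unless $P=\Delta''\cap[0,b)$. In that case Lemma \ref{lem: extension}, with $\beta=0$, identifies the preimage with the kernel of $\partial_0$ over the cell. As $M'$ is generating, $\partial_0$ is surjective by Lemma \ref{lem: duality}. So the preimage is an affine space of relative dimension $h_0(w'',w')$.

We have obtained one cell of $Y_w(W)$ for every pair $(\Delta'',\Delta')$ with $w_{\Delta''}+w_{\Delta'}=w$. By \eqref{eq: HP} its dimension is
$$
\big[\dim_0\Delta''+\dim_0\Delta'+h_0(w'',w')\big]+\big[\varepsilon_{\mu'}(\Delta')+(\ell-1)(b-|P|)\big].
$$
Let $\Delta\in\Adm(\mu)$ be the tuple $\Delta''$ followed by $\Delta'$. The first bracket is $\dim_0\Delta$. The second is $\varepsilon_\mu(\Delta)$, since each of the $b-|P|$ gaps of $\Delta$ in $[0,b)$ precedes exactly $\ell-1$ elements of $\Sigma(\mu)$.
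\end{proof}

\section{Pavings of compactified Jacobians}
\label{sec: jacobians}

\subsection{Fibers of the saturation map}

Theorem \ref{thm: fibers} is the case $\dim S=0$ of the following statement.

\begin{theorem}
\label{thm: family}
Let $S$ be a locally closed set of $R'$-lattices of rank $r$ and Jordan type $\mu$, and suppose that $S$ is an affine space. Then the variety
$$
X_{S,a}=\{L\ \text{an $R$-lattice}:\ R'L\in S,\ \dim R'L/L=a\}
$$
has an affine paving. It has one cell of dimension $\dim S+\dim\Delta+\varepsilon_\mu(\Delta)$ for each $\Delta\in\Adm(\mu)$ with $|\Z_{\ge 0}\setminus\Delta|=a$.
\end{theorem}

\begin{proof}
Consider the vector bundle $\Lambda/u\Lambda$ on $S$, of rank $N=rd$. As the Jordan type is constant, $\ker\theta^{j-1}+\theta\ker\theta^{j+1}\subset\ker\theta^j$ are subbundles. We choose a complement to the first in the second for each $j$, and trivialize it. This gives a global Jordan basis, which identifies all the spaces $\Lambda/u\Lambda$ with one $\C[\theta]$-module $W$.

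For an $R$-lattice $L\subset\Lambda$, the space
$$
\gr L=\bigoplus_k(L\cap u^k\Lambda)/(L\cap u^{k+1}\Lambda)\subset\bW
$$
is a graded module. By Nakayama's lemma, it is generating if and only if $R'L=\Lambda$. Its Hilbert function $w$ satisfies $\sum_{k\ge 0}(N-w(k))=\dim\Lambda/L$, and for $w=w_\Delta$ this sum is $|\Z_{\ge0}\setminus\Delta|$. The level sets of $w$ stratify $X_{S,a}$, and on each of them $L\mapsto(R'L,\gr L)$ is a morphism to $S\times Y_w(W)$.

Let $B$ be the product of $S$ and a cell of $Y_w(W)$ from Theorem \ref{thm: graded}. By \eqref{eq: dim}, it is enough to show that the preimage of $B$ is an affine space of dimension $\dim B+\sum_{j>0}h_j(w,w)$. This is the lifting argument of \cite{GKM,O2}.

The bundles $M_k/M_{k-n}$ on $B$ are trivial and $B$ is affine. So we can choose vectors $v_i\in u^{k_i}\Lambda$, regular in $(\Lambda,M)\in B$, whose classes modulo $u^{k_i+1}\Lambda$ form a $\C[x]$-basis of $M$. The vectors $x^lv_i$, $l\in\Z$, form a topological basis of $\C((t))^r$. Sending them to their leading terms identifies $\C((t))^r$ with the completion of $\bW$, compatibly with $x$ and with the filtrations. Multiplication by $y$ becomes a series $y_0+y_1+\ldots$. Here $y_j$ is $\C[x^{\pm1}]$-linear of degree $m+j$ and is regular on $B$, and $y_0=u^m(1+\theta)$.

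Let $\widehat M$ be the $\C[[x]]$-span of the $v_i$, and let $Q$ be the span of the $x^lv_i$ with $l<0$. We identify $E^j=E^j(M,M)$ with the space of $\C[x^{\pm1}]$-linear operators of degree $j$ which send all $v_i$ to $Q$. A $\C[[x]]$-lattice $L$ with $\gr L=M$ is a complement to $Q$. Hence it contains a unique vector $v_i+\phi(v_i)$ with $\phi(v_i)\in Q$. This vector has leading term $v_i$, and these vectors form a basis of $L$. Thus such lattices are parametrized, isomorphically, by
$$
L=(1+\phi)\widehat M,\qquad \phi=\sum_{j>0}\phi_j,\quad \phi_j\in E^j.
$$

The lattice $L$ is $y$-stable if and only if $(1+\phi)^{-1}y(1+\phi)$ preserves $\widehat M$. This means that its component of degree $m+j$ has zero image in $E^{m+j}$ for all $j\ge 0$. For $j=0$ this holds since $y_0M\subset M$. For $j>0$ it is an equation of the form
$$
\partial_j\phi_j=\sigma_j(\phi_1,\ldots,\phi_{j-1}),
$$
where $\sigma_j$ is a polynomial map with coefficients regular on $B$. Only finitely many $j$ occur, and all $\partial_j$ are surjective by Lemma \ref{lem: duality}. We conclude by applying Lemma \ref{lem: affine} and \eqref{eq: index} for $j=1,2,\ldots$ in turn.
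\end{proof}

We call an affine paving of a variety of $R'$-lattices a \emph{Jordan paving} if the Jordan type is constant on every cell.

\begin{proposition}
\label{prop: reduction}
Let $C$ be any curve \eqref{eq: curve}. If $\overline{JC'}$ has a Jordan paving, then parts (b) and (c) of Theorem \ref{thm: main} hold for $C$. Moreover, $\dim R'L/L$ is constant on the cells of $\overline{JC}$.
\end{proposition}

\begin{proof}
Stratify $\overline{JC}$ by $a=\dim R'L/L$. On each stratum, saturation is a morphism to the variety of rank one $R'$-lattices of a fixed index, which we identify with $\overline{JC'}$. The preimage of a cell $S$ is $X_{S,a}$. As $a$ varies, Theorem \ref{thm: family} gives one cell of dimension $\dim S+\dim\Delta+\varepsilon_{\mu(S)}(\Delta)$ for every $S$ and every $\Delta\in\Adm(\mu(S))$. The labeling by Dyck paths is \eqref{eq: concat}. Since $\overline{JC}$ is projective, its Betti numbers count the cells.
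\end{proof}

\subsection{Jordan pavings}

An orbit of a unipotent algebraic group is an affine space, and finitely many orbits form a stratification. Isomorphic $R'$-lattices have the same Jordan type. So we get a Jordan paving whenever a subgroup of $\GL_r(\cO)$ acts through a unipotent group with finitely many orbits.

\begin{lemma}
\label{lem: double}
If $\min(d,s)\le 2$, then $\overline{JC'}$ and all $J_r^c(C')$ have Jordan pavings.
\end{lemma}

\begin{proof}
If $R'=\cO$, these varieties have at most one point. Otherwise $R'$ contains an element $z$ of order $2$. Put $R_j=\C[[z]]+z^j\cO$, so that $R'=R_{\delta'}$ with $\delta'=\dim\cO/R'$. Every $R'$-lattice is isomorphic to $R_{j_1}\oplus\ldots\oplus R_{j_r}$ for some $0\le j_1\le\ldots\le j_r\le\delta'$, see \cite{Bass} or \cite[Chapter 5]{Yoshino}. An isomorphism between two standard lattices extends to an element of $\GL_r(\cO)$. Hence $\GL_r(\cO)$ has finitely many orbits on $J_r^c(C')$, represented by these direct sums.

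Since $R_{j_1}\supset\ldots\supset R_{j_r}$, the direct sum is stable under the group $B_r$ of constant invertible upper triangular matrices. Let $I\subset\GL_r(\cO)$ be the group of matrices which are upper unitriangular modulo $t$. It acts on $J_r^c(C')$ through a unipotent group. By the Bruhat decomposition, $I\backslash\GL_r(\cO)/B_r$ is finite, so $I$ has finitely many orbits.

In the same way, $1+t\cO$ has $\delta'+1$ orbits on $\overline{JC'}$. The orbit of lattices isomorphic to $R_j$ has dimension $\dim\cO/R_j=j$.
\end{proof}

\begin{lemma}
\label{lem: simple}
If $(d,s)=(4,3)$ or $(5,3)$, then $\overline{JC'}$ has a Jordan paving.
\end{lemma}

\begin{proof}
The curve $C'$ is a simple singularity of type $E_6$ or $E_8$. By \cite{GK} it has finitely many isomorphism classes of rank one torsion free modules. Two isomorphic rank one lattices of the same index differ by an element of $1+t\cO$. So this group has finitely many orbits on $\overline{JC'}$.
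\end{proof}

For $d=3$ there are in general infinitely many orbits. Here we apply Proposition \ref{prop: reduction} to $C'$ itself.

\begin{lemma}
\label{lem: triple}
If $d=3$, then $\overline{JC'}$ has a Jordan paving.
\end{lemma}

\begin{proof}
Subtracting an element of $u\C[[u]]$ from $\theta$ changes neither $R'$ nor the Jordan types, so we may assume that $3\nmid s$. We use induction on $s$, starting from Lemma \ref{lem: double} for $s\le 2$.

For $s>3$ put $\theta_1=\theta/u$ and $R''=\C[[u,\theta_1]]$. The ring $R'$ is generated by $u$ and $u(1+\theta_1)$. So $C'$ has the form \eqref{eq: curve} with $n=m=1$ and $d=3$, and $R''$ is the ring of its strict transform. By the induction hypothesis and Proposition \ref{prop: reduction}, $\overline{JC'}$ has an affine paving such that $a=\dim R''\Lambda/\Lambda$ is constant on the cells.

It remains to check that $a$ determines the Jordan type of $\Lambda$. In dimension three the type is determined by the rank of $\theta$ on $\Lambda/u\Lambda$, which is
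$$
\nu=\dim(u\Lambda+\theta\Lambda)/u\Lambda=\dim(\Lambda+\theta_1\Lambda)/\Lambda\in\{0,1,2\}.
$$
Over $\C[[u]]$, the ring $R''$ has the basis $1,\theta_1,\theta_1^2$, and $R'$ has the basis $1,u\theta_1,u^2\theta_1^2$. Hence $\theta_1$ maps $(\Lambda+\theta_1\Lambda)/\Lambda$ onto $R''\Lambda/(\Lambda+\theta_1\Lambda)$, and $\nu\le a\le 2\nu$. So $a=0$ if $\nu=0$, and $a\in\{1,2\}$ if $\nu=1$. If $\nu=2$, then $\Lambda$ is a cyclic $R'$-module and $a=\dim R''/R'=3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Part (a) is the union of Lemmas \ref{lem: double}, \ref{lem: simple} and \ref{lem: triple}. Parts (b) and (c) follow by Proposition \ref{prop: reduction}. \qed

\begin{proof}[Proof of Corollary \ref{cor: pure}]
The first assertion holds for any projective variety with an affine paving. The paving also shows that the class of $\overline{JC}$ in the Grothendieck ring is $P_{\overline{JC}}([\mathbb A^1])$. Shifting lattices by powers of $t$ identifies this class with $\sum_c[J^c_1(C)]$. By \cite[Theorem 1.1]{O2}, over every field the latter sum is given by one polynomial in $[\mathbb A^1]$, which depends only on the multiplicity sequence. So $P_{\overline{JC}}$ is a topological invariant, and it counts the points of the compactified Jacobians with the same multiplicity sequence over finite fields. By \cite{KT}, this count is the specialization of the DAHA superpolynomial which appears in the conjecture of \cite{CD}; see \cite[Section 5.3]{GMO} for both statements.
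\end{proof}

\subsection{Poincar\'e polynomials}

Let $p_s(q)=\sum_{D\in\Dyck(3,s)}q^{s-1-\dinv(D)}$ for $s>0$ prime to $3$, and let $p_s=0$ for $s<0$. We write $F_{(0,d)}=F_{(d)}$.

\begin{proposition}
\label{prop: formulas}
a) Let $s=2$ and $\delta'=\dim\cO/R'$, so that $\delta'=(d-1)/2$ if $d$ is odd. Then
$$
P_{\overline{JC}}(q)=\sum_{i=0}^{\delta'}q^{\delta'-i}F_{(b_i,d-b_i)}(q),\qquad b_i=\min(i,\lfloor d/2\rfloor).
$$

b) Let $d=3$ and $3\nmid s$. Then
$$
P_{\overline{JC}}(q)=q^{s-1}F_{(3)}+\left(p_s-p_{s-3}-q^{s-1}\right)F_{(1,2)}+p_{s-3}F_{(1,1,1)}.
$$
\end{proposition}

\begin{proof}
a) Take $z=\theta$ in Lemma \ref{lem: double}, and write $u=\alpha(z)+\gamma(z)z^{1/2}$. The order of $\gamma$ in $z$ is $\delta'$. If $k$ is the order of $\alpha$, then $d=\min(2k,2\delta'+1)$. In the basis $1,z^{j+1/2}$ of $R_j$, the matrix of $u$ has entries $\alpha,\alpha,\gamma z^{-j},\gamma z^{j+1}$. So the smaller Jordan block of $R_j/uR_j$ has size $\min(k,\delta'-j)=b_{\delta'-j}$.

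b) The lattices of type $(3)$ are the cyclic ones, and they form an affine space of dimension $\dim\cO/R'=s-1$. The lattices of type $(1,1,1)$ are those stable under $\theta/u$. There are none for $s<3$, and for $s>3$ they form the compactified Jacobian of the curve $(u,\theta/u)$. By the case $d=1$ of Theorem \ref{thm: main}, this variety and $\overline{JC'}$ have Poincar\'e polynomials $p_{s-3}$ and $p_s$. All other cells have type $(1,2)$.
\end{proof}

\begin{example}
Let $(n,m)=(2,3)$. The set $\Adm((1,1))$ consists of the complements in $\Z_{\ge 0}$ of $\emptyset$, $\{2\}$, $\{3\}$ and $\{2,3\}$, and $F_{(1,1)}=1+q^2+q^3+q^4$. The polynomial $F_{(2)}$ is the Poincar\'e polynomial for $(t^4,t^6+t^7)$ computed in \cite{Piont}. For $(t^4,t^6+t^9)$ we get
$$
qF_{(2)}+F_{(1,1)}=1+q+2q^2+3q^3+4q^4+4q^5+4q^6+4q^7+3q^8+q^9.
$$
The total number of cells is $27$, as in \cite{Piont}.

There are $2$, $23$, $377$, $7229$ Dyck paths in the $2k\times 3k$ rectangle for $k=1,2,3,4$. For $(t^6,t^9+t^{13})$ the Poincar\'e polynomial is
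$$
q^3F_{(3)}+(q+2q^2)F_{(1,2)}+F_{(1,1,1)},
$$
and there are $377+3\cdot 46+8=523$ cells. For $(t^8,t^{12}+t^{14}+t^{15})$ we have $\delta'=2$. The Poincar\'e polynomial is
$$
q^2F_{(4)}+qF_{(1,3)}+F_{(2,2)},
$$
and there are $7229+754+529=8512$ cells.
\end{example}

\section{Higher rank and flags}
\label{sec: rank flags}

\subsection{Proof of Theorem \ref{thm: rank}}

An $R$-lattice $L$ is standard if and only if $R'L$ is. So the locus $\dim R'L/L=a$ in $J_r^c(C)$ maps to $J_r^{c-a}(C')$, and the preimage of a cell $S$ from Lemma \ref{lem: double} is $X_{S,a}$. Theorem \ref{thm: family} then paves $J_r^c(C)$. If $s=1$, the only standard $R'$-lattice is $\cO^r$, and its Jordan type is $(d,\ldots,d)$.

Next, stratify $\Quot_r^c(C)$ by $c'=\dim\cO L/L$. On a stratum, $L\mapsto\cO L$ is a morphism to the variety of $\cO$-submodules of colength $c-c'$ in $\cO^r$. This variety is a finite union of Schubert cells of the affine Grassmannian. On a Schubert cell we can write $\cO L=g\cO^r$, where $g\in\GL_r(\C((t)))$ depends regularly on the point. The map $L\mapsto(\cO L,g^{-1}L)$ identifies the preimage of the cell with the product of the cell and $J_r^{c'}(C)$. \qed

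\subsection{Proof of Theorem \ref{thm: flags}}

The variety in question consists of the chains of rank one $R$-lattices
$$
L^0\supset L^1\supset\ldots\supset L^\kappa=xL^0
$$
with prescribed indices. We put $\Lambda=R'L^0$ and filter all $L^i$ by the $u^k\Lambda$. This gives a \emph{graded chain}, that is, a chain of graded modules $M^0\supset\ldots\supset M^\kappa=xM^0$. We call a graded chain generating if $M^0$ is, and its Hilbert function is the tuple of Hilbert functions of the $M^i$. We go through the steps of the proof for a single lattice.

\emph{Obstructions.} By lifting homogeneous bases of the spaces $M^i/M^{i+1}$, we get an \emph{adapted basis}. It consists of homogeneous vectors $v_\alpha$ with levels $0\le i_\alpha<\kappa$, such that the vectors $x^lv_\alpha$ with $i_\alpha+l\kappa\ge i$ form a basis of $M^i$.

For two graded chains $M,M'$, let $E^j(M,M')$ be the space of $\C[x^{\pm1}]$-linear maps $\bW\to\bW'$ of degree $j$, modulo those which send every $M^i$ to $M'^{\,i}$. It has a basis of elementary maps $v_\alpha\mapsto x^lv'_\gamma$ of degree $j$ with $i'_\gamma+l\kappa<i_\alpha$. So for fixed Hilbert functions the $E^j$ form a vector bundle, which is zero for $j\gg0$. We define $\partial_j$ as before.

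Under the trace pairing, the dual basis consists of the maps $v'_\gamma\mapsto x^{-l-1}v_\alpha$. They span the space of maps $\Psi$ of degree $-j-n$ such that $x\Psi M'^{\,i}\subset M^{i+1}$ for $0\le i<\kappa$. The proof of Lemma \ref{lem: duality} now shows that the cokernel of $\partial_j$ is dual to
\begin{equation}
\label{eq: chain dual}
\left\{\psi\in\Hom_{\C[\theta]}(W',W):\ \psi(M'^{\,i}_k)\subset M^{i+1}_{k-j-m}\ \text{for all}\ k\ \text{and}\ 0\le i<\kappa\right\}.
\end{equation}
Taking $i=k=0$, we see again that $\partial_j$ is surjective if $j\ge 0$ and $M'$ is generating.

\emph{Extensions.} Suppose that a chain $M$ induces chains $M'$ in $\bW'$ and $M''$ in $\bW''$. Lift each vector of an adapted basis of $M''$ to the member of $M$ of the same level. This shows that $M^i=(1+\phi)(M'^{\,i}\oplus M''^{\,i})$ for a $\C[x^{\pm1}]$-linear map $\phi:\bW''\to\bW'$ of degree zero. The class of $\phi$ in $E^0(M'',M')$ is unique, and stability under $y$ reads $\partial_0\phi=-u^m\beta$. So Lemma \ref{lem: extension} holds for chains.

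\emph{One block.} Fix the sets $\Theta_p^i$ of all the $M^i$. In the induction step of Proposition \ref{prop: block}, the space \eqref{eq: chain dual} is $\C\psi$ if $\Theta^i_{N-1}\subset\Theta^{i+1}_{N-2}+m$ for all $i$, and it is zero otherwise. In the first case the same trace computation shows that there are no solutions. In the second case $\partial_0$ is surjective. So every stratum is an affine space or is empty.

\emph{Several blocks.} Apply Lemma \ref{lem: splitting} to $M^0_0$, and let $\tau_f$ act on the whole chain. The proof of Theorem \ref{thm: graded} then gives an affine paving of the variety of generating graded chains with a given Hilbert function.

\emph{Lifting.} In the proof of Theorem \ref{thm: family}, let the $v_\alpha$ lift an adapted basis. If $\gr L^i=M^i$ for all $i$, then $L^{i_\alpha}$ contains a unique vector $v_\alpha+\phi(v_\alpha)$ such that $\phi(v_\alpha)$ is in the span of the $x^lv_\gamma$ with $i_\gamma+l\kappa<i_\alpha$. This parametrizes the chains of $\C[[x]]$-lattices over $M$ as $L^i=(1+\phi)\widehat M^i$ with $\phi\in\bigoplus_{j>0}E^j(M,M)$. Stability under $y$ is again a system $\partial_j\phi_j=\sigma_j(\phi_1,\ldots,\phi_{j-1})$ with surjective $\partial_j$.

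Together with Theorem \ref{thm: main}(a), these steps give an affine paving, as in Proposition \ref{prop: reduction}.

Finally, an integral elliptic regular semisimple element of $\mathfrak{gl}_k(\C((x)))$, $k>1$, is conjugate to multiplication by some $y\in\C[[t]]$, where $t^k=x$. The affine Springer fiber does not change if we subtract an element of $\C[[x]]$ from $y$ or rescale $y$. So we may assume that $y$ has the form \eqref{eq: curve} and that its order is not divisible by $k$. Then $d$ is a proper divisor of $k$, and $d\le 3$ for $k=6$ and $k=9$. \qed

\begin{remark}
\label{rem: CP}
For a generic curve, $\Lambda$ is a shift of $\cO$ and $W$ has one Jordan block. The cells above are then exactly the nonempty loci where the sets of $t$-orders of all the $L^i$ are fixed. The flagged Jacobians of \cite{CP1} parametrize flags of standard lattices $L_0\subset\ldots\subset L_k$, where $L_i$ has one new order $g_i$ and $g_1<\ldots<g_k$. Every element of $L_i$ of order greater than $g_i$ lies in $L_0$, so $xL_k\subset L_0$. These flags are therefore chains of the above kind, and the flagged Jacobians of generic curves are unions of our cells.
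\end{remark}

\end{document}
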